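\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\mb}{\bar\mu}
\begin{document}

\begin{center}
{\bf Two-Loop Threshold Corrections to Gaugino Masses\\ in Pure Gravity Mediation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the two-loop threshold corrections to the gaugino masses from vector-like matter in pure gravity mediation. The gauge corrections are obtained for arbitrary flavor matrices of Dirac masses, $b$ terms and soft squared masses. For a single flavor they reduce to three short functions of the mass ratios, and the known result of gauge mediation is recovered when the soft masses vanish. We also obtain the Yukawa corrections, which give the gluino a higgsino threshold. In examples relevant for gaugino co-annihilation, the two-loop thresholds violate the GUT relation by a few percent, which is comparable to the mass splittings that co-annihilation requires.
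\end{abstract}

\section{Introduction}

Supersymmetry (SUSY) with sfermions far above the weak scale accommodates the observed Higgs mass and suppresses flavor violation. If the SUSY breaking sector contains no singlet, the gaugino masses arise only at the loop level, through anomaly mediated SUSY breaking (AMSB)~\cite{GLMR,RS}. In pure gravity mediation, or minimal split SUSY~\cite{PGM,MSS}, the scalars and the higgsinos have masses of order the gravitino mass $m_{3/2}$. The gauginos are then the only new particles near the TeV scale.

Vector-like matter with masses of order $m_{3/2}$ changes the gaugino spectrum at leading order~\cite{NW,GKZ}. Harigaya, Ibe and Yanagida~\cite{HIY} analyzed this effect for general soft masses and phases, using the one-loop formula of Poppitz and Trivedi~\cite{PT}. They showed that the gluino can be light and that two or three gauginos can be nearly degenerate. The resulting co-annihilation scenarios were developed in Refs.~\cite{HKM,EO}. They rely on small splittings. Three of the four benchmark points of Ref.~\cite{HIY} have splittings between $0.8\%$ and $2.3\%$, which is the size of a two-loop effect.

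Most ingredients of a next-to-leading order prediction are available. These are the two-loop AMSB masses, the one-loop self-energies~\cite{GGW,GKZ}, and the two-loop running~\cite{GR}. The two-loop threshold itself has been calculated for the messengers of gauge mediation. Picariello and Strumia~\cite{PS} obtained it for scalar masses $M^2\pm b$. Its small-$b$ limit follows from analytic continuation into superspace~\cite{AGLR}, and the gluino pole mass for the same spectrum was studied in Ref.~\cite{LY}. These results assume that the soft squared masses vanish. In pure gravity mediation the soft masses are as large as the Dirac mass, and they have been treated at one loop~\cite{GKZ,HIY,EO}.

General two-loop fermion self-energies are also known, in terms of basis integrals at nonzero momentum which in general are evaluated numerically~\cite{MartinF,SE}. They contain the diagrams needed here. To our knowledge, however, the threshold correction has not been extracted from them.

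In this paper, we calculate the two-loop threshold directly, with no expansion in any mass ratio. The gauge corrections for arbitrary flavor matrices are given in Eqs.~(\ref{B2}), (\ref{S}), (\ref{V}) and (\ref{N}). Their closed form for one flavor, Eq.~(\ref{main}), is our main result. It extends the formula used in Ref.~\cite{HIY} by one loop order, and it extends that of Ref.~\cite{PS} from one to three independent mass parameters. The Yukawa corrections are given in Eq.~(\ref{Y}). Both results apply to the Higgs doublets as well, and so they complete the two-loop matching of the gaugino masses.

\section{Gaugino Masses at the Two-Loop Level}

\subsection{Masses and interactions of extra matter}

Let us consider $n$ flavors of $Q$ and $\bar Q$ in a complex representation of the standard model gauge group. We make the Dirac mass matrix $M$ diagonal and positive. The fermions form Dirac spinors $\Psi$, and the scalars form $\phi=(A,\bar A^\dagger)^T$. The scalar mass matrix is
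\begin{equation}
S=\begin{pmatrix}M^2+\tilde m_A^2& b^\dagger\\ b& M^2+\tilde m_{\bar A}^2\end{pmatrix}>0 .
\end{equation}
No relation among its $n\times n$ blocks is assumed.

For each gauge factor, the Euclidean Lagrangian is
\begin{align}
{\cal L}={}&|\nabla\phi|^2+\phi^\dagger S\phi+\bar\Psi(\slashed\nabla+M)\Psi+\tfrac12\bar\lambda\slashed\nabla\lambda
+\tfrac12g^2(\phi^\dagger\sigma T^a\phi)^2\nonumber\\
&+\sqrt2\,g\,\big(\phi^\dagger T^a\bar\lambda^a\Gamma\Psi+\bar\Psi\bar\Gamma\lambda^aT^a\phi\big).
\end{align}
Here $\nabla=\partial-igV$, $\sigma={\rm diag}(1,-1)$, $\Gamma=(P_L,P_R)^T$ and $\bar\Gamma=(P_R,P_L)$. The phase of $\lambda$ is chosen so that our signs agree with Ref.~\cite{HIY}. Gaugino masses and $A$ terms are of one-loop order, and we can drop them inside two-loop graphs.

The scalar and fermion propagators are
\begin{equation}
\Delta=\frac1{k^2+S},\qquad {\cal G}=-i\slashed kD+F,\qquad D=\frac1{k^2+M^2},\qquad F=MD .
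\end{equation}
We write $\Delta_{st}$ ($s,t=1,2$) for the blocks of $\Delta$. A prime on a propagator means that its momentum is $p$ instead of $k$, and $q=k-p$.

We use Feynman gauge and the $\overline{\rm DR}'$ scheme~\cite{DR} with $d=4-2\epsilon$. The measure is $\int_k=(e^{\gamma_E}\mb^2)^\epsilon\int d^dk/\pi^{d/2}$, where $\mb$ is the renormalization scale. For the gauge factor $i=1,2,3$, we denote the Casimir of $Q$ by $C_i$, the adjoint Casimir by $C_i^G=(0,2,3)$, and twice the Dynkin index of one flavor by $N_i$. We also define
\begin{equation}
\kappa_i=\frac{g_i^2}{16\pi^2},\qquad \hat\kappa=\sum_j\kappa_jC_j .
\end{equation}

The theory below the threshold is the standard model with gauginos. Its loops are scaleless once we expand in the light masses and external momenta. The threshold $\Delta M_i$ is therefore the coefficient of $\frac12\bar\lambda P_L\lambda$ at zero momentum, with ultraviolet and infrared poles minimally subtracted.

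At one loop, each gauge component of the gaugino receives $\delta{\cal L}=-\kappa_iN_i\int_k\bar\lambda\tr[\Gamma_s{\cal G}\bar\Gamma_t\Delta_{ts}]\lambda$, where the trace is over flavors. Thus
\begin{equation}
\Delta M_i=-2\kappa_iN_i({\cal B}_1+{\cal B}_2),\qquad {\cal B}_1=\int_k\tr[F\Delta_{21}],
\label{B1}
\end{equation}
where ${\cal B}_2$ is the two-loop term. The one-loop term with flavor mixing is known from gauge mediation~\cite{Marques}.

\subsection{Threshold corrections from gauge interactions}

The two-loop graphs fall into three classes:
\begin{itemize}
\item ${\cal S}$: self-energy insertions on the matter lines.
\item ${\cal V}$: graphs in which an internal gauge boson or gaugino joins the two sides of the matter loop.
\item ${\cal N}$: graphs in which an external gaugino emits a gauge boson.
\end{itemize}
Their group factors give
\begin{equation}
{\cal B}_2=\hat\kappa\,({\cal S}+{\cal V})+\kappa_iC_i^G\left({\cal N}-\tfrac12{\cal V}\right).
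\label{B2}
\end{equation}
In addition, the hypercharge $D$-term tadpole shifts $S$ by a constant,
\begin{equation}
\delta S=\kappa_1\,q_Y\,\sigma\sum q_Y\tr\Big[\sigma\int_k\Delta\Big].
\label{tad}
\end{equation}
Here $q_Y$ is the GUT-normalized hypercharge, and the sum runs over all scalars, with $\sigma=1$ for the sfermions. This shift is simply inserted in ${\cal B}_1$.

Let us begin with the self-energies, which we define by $\Delta^{-1}\to\Delta^{-1}+\hat\kappa\Pi$ and ${\cal G}^{-1}\to{\cal G}^{-1}+\hat\kappa\Sigma$. They are
\begin{align}
\Pi&=\int_p\frac1{q^2}\Big[-(k+p)^2\Delta'+q^2\sigma\Delta'\sigma+4\,p\cdot q\,D'\Big],\label{Pi}\\
\Sigma&=\int_p\frac1{q^2}\Big[(2i\slashed p+4M)D'+2i\slashed q\,(P_L\Delta'_{11}+P_R\Delta'_{22})\Big].
\end{align}
The terms of $\Pi$ come from the gauge boson, the $D$ term and the gaugino. Those of $\Sigma$ come from the gauge boson and the gaugino.

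If we write $\Sigma=\Sigma_m+i\slashed v_LP_L+i\slashed v_RP_R$, then
\begin{equation}
P_L{\cal G}\Sigma{\cal G}P_L=\big[(M^2-k^2)D^2\Sigma_m+D\,(k\cdot v_L)F+F\,(k\cdot v_R)D\big]P_L .
\end{equation}
With $\bar\Delta\equiv\Delta-D$, the two insertions add up to
\begin{align}
{\cal S}={}&-\int_k\tr\big[F(\Delta\Pi\Delta)_{21}\big]\nonumber\\
&-\int_{k,p}\frac1{q^2}\tr\Big\{\big[4F^2F'+2\,k\cdot q\,(D\bar\Delta'_{11}F+F\bar\Delta'_{22}D)\big]\Delta_{21}\Big\}.
\label{S}
\end{align}

Next, we consider the crossed graphs. A gauge boson exchanged between the fermion and the scalar gives the spinor chain
\[
P_L{\cal G}'\,i(\slashed k+\slashed p)\,{\cal G}P_L\ \to\ (k+p)^2FD'P_L .
\]
A gaugino can cross only if the two external vertices are of the same type. When both absorb the matter fermion, the fourth-order term is
\[
\delta{\cal L}=-\tfrac12(2g^2)^2\,\big\langle(\bar\lambda P_L{\cal G}\bar\Gamma_s\lambda)\,\Delta'_{s1}\,(\bar\lambda P_L{\cal G}'\bar\Gamma_t\lambda)\,\Delta_{t1}\big\rangle ,
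\]
where group generators are suppressed. We transpose the second bilinear and contract the inner gauginos. This gives the chain
\[
P_L\,{\cal G}\,\bar\Gamma_s\,\frac{-i\slashed q}{q^2}\,\bar\Gamma_t\,(i\slashed pD'+F')\,P_L .
\]
Only $s\neq t$ contributes. After $k\leftrightarrow p$ in one of them, each of the two choices gives $-k\cdot q\tr[D\Delta'_{11}F'\Delta_{21}]/q^2$. The graph in which both vertices emit the fermion follows from $Q\leftrightarrow\bar Q$. Altogether,
\begin{equation}
{\cal V}=\int_{k,p}\frac1{q^2}\tr\Big[(k+p)^2FD'(\Delta\Delta')_{21}
-2\,k\cdot q\,(D\Delta'_{11}F'+F'\Delta'_{22}D)\Delta_{21}\Big].
\label{V}
\end{equation}

Finally, an external gaugino $\lambda$ which absorbs a gauge boson of momentum $l$ turns into $g\,\slashed l\gamma^\mu[V_\mu,\lambda]/l^2$. The other end of the gauge boson can attach to the fermion, to the scalar, or to the other external gaugino. The group factors are $C^G/2$, $-C^G/2$ and $C^G$, and the first two graphs occur twice. Using $\gamma_\mu\slashed p\,\slashed l\gamma^\mu=4\,p\cdot l$, we find
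\begin{equation}
{\cal N}=\int_{k,p}\frac1{q^4}\tr\Big[(2k-4p)\cdot q\,FD'\Delta_{21}-(k^2-p^2)F(\Delta'\Delta)_{21}+4F'\Delta_{21}\Big].
\end{equation}
This simplifies because
\begin{gather*}
(2k-4p)\cdot q=3q^2+p^2-k^2,\\
(p^2-k^2)FD'=F-F',\qquad (k^2-p^2)\Delta'\Delta=\Delta'-\Delta .
\end{gather*}
After dropping scaleless integrals, we obtain
\begin{equation}
{\cal N}=\int_{k,p}\tr\left[\left(\frac{3FD'}{q^2}+\frac{2F'}{q^4}\right)\Delta_{21}\right].
\label{N}
\end{equation}

Equations (\ref{S}), (\ref{V}) and (\ref{N}) hold for arbitrary flavor matrices. Once $S$ is diagonalized, partial fractions turn every term into the known vacuum integrals listed in the appendix.

Two checks can be made at this stage, for any spectrum. One is gauge independence. If we replace the gauge propagator by $q_\mu q_\nu/q^4$, every graph collapses to a multiple of $\int\tr[F'\Delta_{21}]/q^4$. The weights are $2$ for ${\cal S}$, $-2$ for ${\cal V}$ and $-1-1+1$ for ${\cal N}$. They cancel in Eq.~(\ref{B2}).

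The other check is the cancellation of poles. We find
\begin{equation}
\epsilon\,\Pi\to S-\sigma S\sigma+4M^2,\quad \epsilon\,\Sigma\to2i\slashed k+4M,\quad
\epsilon\,{\cal V}\to2{\cal B}_1,\quad \epsilon\,{\cal N}\to(3-2){\cal B}_1 ,
\end{equation}
where the $-2$ is infrared. The poles proportional to $C^G$ cancel. The wave function pole in $\Sigma$ cancels that of ${\cal V}$. The remaining poles are removed by the mass counterterms, and they correspond to
\begin{equation}
\frac{dM}{d\ln\mb}=-4\hat\kappa M,\qquad \frac{dS}{d\ln\mb}=-2\hat\kappa\,(S-\sigma S\sigma+4M^2).
\label{RG}
\end{equation}
These are the known one-loop equations for vanishing gaugino masses~\cite{MV}.

\subsection{Closed form for a single flavor}

For $n=1$, let $m_+^2\ge m_-^2$ be the eigenvalues of $S$. We use the mixing angle $\beta_Q$ and the phase $\delta$ of Ref.~\cite{HIY}, so that
\begin{equation}
u=\frac{m_+^2}{M^2},\qquad v=\frac{m_-^2}{M^2},\qquad w\equiv\frac b{m_+^2-m_-^2}=\frac12e^{i\delta}\sin2\beta_Q .
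\end{equation}
We also define $\ell(u)=\Li(1-u)$ and
\begin{align}
f(u)&=\frac{u\ln u}{u-1},\qquad J(u)=u\ln u-u,\qquad t=J(u)+J(v)+2,\\
h(u,v)&=\frac{(u-v)\left[\ell(v/u)+\frac12\ln^2u\right]+v\ln u\ln v+(v-1)\,\ell(v)}{u-1}.
\end{align}

The integrals are carried out in the appendix. At $\mb=M$, the result is
\begin{equation}
\boxed{\begin{aligned}
\Delta M_i=\kappa_iN_i\,e^{i\delta}\sin2\beta_Q\,M\Big\{&\big[f(u)+\kappa_iC_i^G f_G(u,v)+\hat\kappa f_Q(u,v)\big]\\
&-\big[u\leftrightarrow v\big]+\hat\kappa\cos^22\beta_Q\,f_D(u,v)\Big\}
\end{aligned}}
\label{main}
\end{equation}
with
\begin{align}
f_G={}&3\ell(u)+2f(u)+f(u)^2+h(u,v),\label{fG}\\
f_Q={}&12f(u)-2\ln u-2\ell(u)-\frac{2(u-2)}uf(u)^2-2h(u,v)+\frac{t\ln u}{u-1}\nonumber\\
&+\frac{u-v}{u-1}\big[h(u,v)-\ell(v)-2f(u)+2\big],\label{fQ}\\
f_D={}&\big[J(u)-J(v)\big]\left[f'(u)+f'(v)-2\,\frac{f(u)-f(v)}{u-v}\right].\label{fD}
\end{align}
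Here $f'$ is the derivative of $f$. The singularities at $u=1$, $v=1$ and $u=v$ are removable. The terms $f(u)-f(v)$ are the one-loop formula used in Ref.~\cite{HIY}. For another choice of $\mb$, one subtracts $\ln(\mb/M)$ times the derivative of the one-loop term along Eq.~(\ref{RG}).

It is convenient to write Eq.~(\ref{main}) as the one-loop result times
\begin{equation}
1+\kappa_iC_i^G\,r_G+\hat\kappa\,r_Q .
\label{r}
\end{equation}
The coefficients $r_G$ and $r_Q$ are real. Let us examine them in four limits.

First, we switch off the soft squared masses. Then $u=1+x$, $v=1-x$ and $\cos2\beta_Q=0$, with $x=|b|/M^2$. With $L_\pm=\ln(1\pm x)$, Eqs.~(\ref{fG}) and (\ref{fQ}) give
\begin{align}
\frac{f_G(u,v)-f_G(v,u)}x={}&\frac{L_+}{x^2}\Big[2+2x+L_-+\Big(2x+2+\frac1x\Big)L_+\Big]\nonumber\\
&+\frac2x\Big[\Li\Big(\frac{2x}{1+x}\Big)-2\Li(x)\Big]+(x\to-x),\\
\frac{f_Q(u,v)-f_Q(v,u)}x={}&\frac{L_+}{x^2}\Big[8+6x+L_-+\Big(1-x+\frac2x\Big)L_+\Big]+(x\to-x).
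\end{align}
These are exactly the functions $2g_2(x)$ and $g_C(x)$ in Eq.~(6) of Ref.~\cite{PS}. For $x\to0$ they give $r_G=2$ and $r_Q=0$, in agreement with Ref.~\cite{AGLR}.

Secondly, let $M\gg m_{3/2}$ come from the superpotential. The conformal compensator then gives $b/M=-m_{3/2}(1-d\ln M/d\ln\mb)$. With $r_G=2$ and $r_Q=0$, we obtain
\begin{equation}
\Delta M_i=-\kappa_iN_i\,m_{3/2}\,(1+2\kappa_iC_i^G+4\hat\kappa).
\end{equation}
This cancels the contribution of $Q$ and $\bar Q$ to the two-loop AMSB mass~\cite{MV}, as decoupling requires.

Thirdly, let the soft masses dominate, with $u\simeq v\gg1$. We find
\begin{equation}
r_G=2+\frac{\pi^2}3\simeq5.29,\qquad r_Q=12-\frac{2\pi^2}3-4\ln u .
\end{equation}
The one-loop term is now proportional to $Mb/m_+^2$. The logarithm is the running of $Mb$ from $M$ to $m_+$, and it disappears for $\mb=m_+$. The constants are far from their supersymmetric values.

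Finally, let one scalar be light, $v\to0$. The curly bracket in Eq.~(\ref{main}) then contains $\hat\kappa\,\pi_-\ln v$, where
\begin{equation}
\pi_-=4+\sin^22\beta_Q\,[J(u)-J(v)] .
\end{equation}
By Eq.~(\ref{Pi}), $\pi_-M^2$ is the self-energy of the light scalar at zero momentum. We can move it into the propagator, as is done for Goldstone bosons in the effective potential~\cite{Gold}. This amounts to
\begin{equation}
-f(v)\ \to\ -f(\hat v)+\hat\kappa\,\pi_-f'(v),\qquad \hat v=v+\hat\kappa\,\pi_- .
\label{resum}
\end{equation}
Since $f'(v)\to-\ln v-1$, the logarithm cancels and the limit is finite. For the Higgs doublets we have $M=|\mu|$ and $\beta_Q=\beta$ up to $\beta\to\pi/2-\beta$, and electroweak tuning sets $\hat v=0$. Equation~(\ref{main}) then gives the two-loop gauge correction to the higgsino threshold. The tadpole (\ref{tad}) and the Yukawa self-energy below are to be included in $\hat v$ in the same way.

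\subsection{Threshold corrections from Yukawa interactions}

Let us add a superpotential $W=YQ_1Q_2Q_3$. The three fields belong to different pairs and have no flavor mixing. A chiral field is included by setting its $M$ and $b$ to zero. This form covers the third-generation Yukawa couplings and the coupling of the extra matter to $H_u$ in Ref.~\cite{EO}. The accompanying scalar interactions are
\begin{equation}
V=\big(YM_1\bar A_1^\dagger A_2A_3+{\rm h.c.}\big)+|YA_2A_3|^2+{\rm cyclic}.
\end{equation}

We assign the momentum $k_a$ to the line $a$, with $k_1+k_2+k_3=0$. For its scalar propagator $\Delta_a$ we write $K_a=(\Delta_a)_{11}$, $\bar K_a=(\Delta_a)_{22}$ and $E_a=(\Delta_a)_{21}$. The two external gauginos attach either to the same line or to two different lines. The corresponding group factors are the Casimir $C_a$ of $Q_a$ and $C_{ab}=\frac12(C_c-C_a-C_b)$, where $c$ is the third line. Hence
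\begin{equation}
\Delta M_i^Y=-\frac{4\kappa_i}{\dim G_i}\,\frac{|Y|^2}{16\pi^2}\int_{k_1,k_2}\Big[\sum_aC_a{\cal S}_a+\sum_{a<b}C_{ab}{\cal V}_{ab}\Big].
\label{Y}
\end{equation}
The Casimirs here refer to the gauge factor $G_i$, and $|Y|^2$ is summed over all gauge indices.

The self-energy insertions work as in Eq.~(\ref{S}), and give
\begin{equation}
{\cal S}_1=-F_1(\Delta_1\pi\Delta_1)_{21}+D_1F_1E_1\,(k_1\cdot k_2\,D_2K_3+k_1\cdot k_3\,D_3K_2).
\end{equation}
The matrix $\pi$ is the integrand of the scalar self-energy. The fermion loop, the quartic vertex and the pairs of cubic vertices give
\begin{align}
\pi_{11}={}&2\,k_2\cdot k_3\,D_2D_3+K_2+K_3\nonumber\\
&-M_2^2\bar K_2K_3-M_3^2K_2\bar K_3-2M_2M_3\,{\rm Re}(E_2E_3^*),\\
\pi_{22}={}&-M_1^2K_2K_3,\qquad \pi_{21}=\pi_{12}^*=-M_1(M_2E_2K_3+M_3K_2E_3).
\end{align}

When the gauginos attach to the lines 1 and 2, there are three possibilities. The two internal vertices can be a Yukawa vertex and its conjugate. They can also be a cubic vertex with the conjugate Yukawa vertex, or a cubic vertex with the Yukawa vertex itself. In this order, the contractions are the three lines of
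\begin{align}
{\cal V}_{12}={}&k_2\cdot k_3\,F_1E_1D_2K_2D_3+k_1\cdot k_3\,F_2E_2D_1K_1D_3\nonumber\\
&-k_1\cdot k_2\,D_1D_2\,(M_1E_1K_2K_3+M_2K_1E_2K_3+M_3K_1K_2E_3)\nonumber\\
&-F_1F_2\,(M_1\bar K_1E_2K_3+M_2E_1\bar K_2K_3+M_3E_1E_2E_3^*).
\end{align}
The other terms follow by permutation. Since $2k_1\cdot k_2=k_3^2-k_1^2-k_2^2$, partial fractions reduce Eq.~(\ref{Y}) to the vacuum integrals of the appendix.

The relative signs can be tested in the supersymmetric limit. We take $U(1)$ charges $e_a$, set $K_a=\bar K_a=D_a$, and keep $E_1=-b_1D_1^2$ to first order. The bracket in Eq.~(\ref{Y}) becomes
\begin{equation}
\frac{b_1M_1}8\Big(\sum_ae_a\frac\partial{\partial k_a}\Big)^2\big[D_1^2D_2D_3\big],
\end{equation}
with the derivatives contracted in four dimensions. As $\sum e_a=0$, this is a total derivative, up to a term of order $\epsilon$. That term contributes through $\epsilon\,e_1^2D_1^3D_2D_3$ and is cancelled by the mass counterterm in ${\cal B}_1$. The Yukawa correction thus vanishes for any three masses, as the screening theorem~\cite{AGLR} demands.

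With soft masses it does not vanish. Consider the top Yukawa coupling, with $Q_1=H_u$ and $|Y|^2=6y_t^2$. For the gluino, only the second line of ${\cal V}_{23}$ survives. Let $s_L$ and $s_R$ be the squared stop masses. Then
\begin{align}
\Delta M_3^Y&=-\kappa_3\frac{y_t^2}{16\pi^2}\,\frac{L}{f(m_A^2/|\mu|^2)}\,\big[X(m_A^2)-X(0)\big],\\
s_Ls_R\,X(s)&=(s_L+s_R-s)I(s,s_L,s_R)+(s-s_L)I(s,s_L,0)\nonumber\\
&\quad+(s-s_R)I(s,s_R,0)-s\,I(s,0,0).
\end{align}
Here $m_A$ is the heavy Higgs mass, $I$ is the sunset integral of the appendix, and $L=\mu\sin2\beta\,f(m_A^2/|\mu|^2)$ is the one-loop higgsino threshold~\cite{GLMR}. For $s_L=s_R=m_A^2$, the bracket equals $2\sqrt3\,{\rm Cl}_2(\pi/3)-\pi^2/6\simeq1.87$, where ${\rm Cl}_2$ is the Clausen function. The gluino, which is blind to $L$ at one loop, therefore receives a small higgsino threshold at two loops.

\subsection{The bino, wino and gluino masses}

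We can now assemble the running masses just below the threshold:
\begin{equation}
M_i(\mb)=\frac1{Z_i}\left[\frac{\beta(g_i)}{g_i}\,m_{3/2}+\sum\Delta M_i+\sum\Delta M_i^Y\right].
\label{full}
\end{equation}
The sums include the Higgs doublets. All parameters are those of the full theory at $\mb$, and $\beta(g_i)$ is its two-loop beta function~\cite{MV}.

The factor $Z_i$ is the familiar one-loop correction to the gaugino kinetic term~\cite{GKZ},
\begin{equation}
Z_i=1-2\kappa_i\sum T_i\int_0^1d\alpha\,\alpha\ln\frac{\alpha m^2+(1-\alpha)M^2}{\mb^2}.
\end{equation}
The sum runs over the scalar multiplets, of mass $m$ and Dynkin index $T_i$. The mass $M$ is that of the fermionic partner. With several flavors, each scalar--fermion pair is weighted by its squared mixing element. The physical masses follow from Eq.~(\ref{full}) by the usual running and pole corrections~\cite{GR,GKZ}.

To see the size of the new terms, let us take one ${\bf10}+\overline{\bf10}$ without Yukawa couplings. We use the masses generated by $K\supset\lambda Q\bar Q$, together with universal soft masses:
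\begin{equation}
M=\lambda m_{3/2},\qquad b=2\lambda m_{3/2}^2,\qquad \tilde m_A^2=\tilde m_{\bar A}^2=m_{3/2}^2 .
\end{equation}
For simplicity, we impose these values on all components at $\mb=M$ and omit the tadpole (\ref{tad}). We fix $(g_1^2,g_2^2,g_3^2)=(0.23,0.39,0.83)$, which is representative of scales near $100$~TeV.

Table~\ref{tab} shows the relative correction $\delta_i$ to the one-loop threshold. It is obtained from Eq.~(\ref{r}) by averaging over the components with weights $N_i$. We also list the one-loop parameter $N_{\rm eff}$ of Ref.~\cite{HIY}, which includes the AMSB contribution of the extra matter.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c||c|c||c|c|c|}
\hline
$\lambda$&$(u,v)$&$N_{\rm eff}$&$r_G$&$r_Q$&$\delta_1$ (\%)&$\delta_2$ (\%)&$\delta_3$ (\%)\\
\hline
$\infty$&$(1,1)$&$9$&$2$&$0$&$0$&$1.0$&$3.2$\\
$2$&$(9/4,1/4)$&$8.99$&$2.00$&$-0.87$&$-0.4$&$0.2$&$2.4$\\
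$1/2$&$(9,1)$&$5.21$&$2.97$&$-5.11$&$-2.5$&$-3.1$&$0.4$\\
$1/3$&$(16,4)$&$4.11$&$3.55$&$-6.55$&$-3.2$&$-4.1$&$0.1$\\
\hline
\end{tabular}
\caption{Two-loop corrections to the threshold from one ${\bf10}+\overline{\bf10}$.}
\label{tab}
\end{table}

Reference~\cite{HIY} found the gauginos to be nearly degenerate for $N_{\rm eff}\simeq4$--$5$. In this example, that range is reached only when the soft masses exceed the Dirac mass, where the formula of Ref.~\cite{PS} does not apply. There, the thresholds of the wino and the gluino depart from the GUT relation by about $4\%$.

The supersymmetric values in the first row would overestimate the gluino threshold by about $3\%$. For one ${\bf10}+\overline{\bf10}$ the one-loop AMSB gluino mass vanishes, so this is also roughly the error on the gluino mass itself. It is comparable to the splittings at the benchmark points mentioned in the introduction. The known two-loop AMSB term and $Z_i$ must be added as in Eq.~(\ref{full}), and they can be larger.

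\section{Discussion and conclusion}

We have calculated the two-loop threshold corrections to the gaugino masses for soft masses of arbitrary size. The gauge corrections hold for general flavor matrices, and for one flavor they take the closed form (\ref{main}). With the Yukawa corrections (\ref{Y}), they determine the gaugino masses of pure gravity mediation at next-to-leading order, with or without extra matter.

The result has a simple structure. For a single flavor, the gauge corrections leave the phase of the threshold equal to that of $b/M$. Its magnitude is no longer universal, even for a degenerate GUT multiplet. The departure depends on the soft masses and is of the order of the co-annihilation splittings. It should therefore be included when the masses of the extra matter are inferred from a measured gaugino spectrum.

Our formulas are of fixed order, so very large hierarchies among the heavy masses call for a resummation of logarithms. The Yukawa formula does not cover flavor mixing, or couplings which involve both members of a vector-like pair. We have not recomputed relic abundances. Existing results expressed through the physical gaugino masses~\cite{HKM} can be combined with Eq.~(\ref{full}) as they stand.

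\appendix
\section{Evaluation of the two-loop integrals}

We set $M=\mb=1$ and $D_s=1/(k^2+s)$, so that $D=F=1/(k^2+1)$. The basic integrals are the tadpole ${\bf J}(s)=\int_kD_s$ and the sunset ${\bf I}(r,s,s')$, which has three propagators with these squared masses. Their minimally subtracted values are $J(s)$ and
\[
I(r,s,s')={\bf I}(r,s,s')-\frac{{\bf J}(r)+{\bf J}(s)+{\bf J}(s')}{\epsilon}-(\mbox{pure poles}).
\]
The function $I$ is known in terms of dilogarithms~\cite{FJJ,MartinV}. In particular,
\begin{equation}
I(r,s,0)=(s-r)\Big[\ell(s/r)+\tfrac12\ln^2r\Big]-s\ln r\ln s+2r\ln r+2s\ln s-\tfrac52(r+s).
\label{I}
\end{equation}

In dimensional reduction, none of our integrands depends explicitly on $d$. The subtraction of a subdivergence is fixed by the asymptotics of the integrand and is linear in it. It therefore commutes with partial fractions. Adding the counterterms thus amounts to replacing each integral by its subtracted value.

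We need one more integral, ${\bf K}=\int_{k,p}D_uD'/q^4$. Integration by parts~\cite{DT} gives
\[
(u-1)^2\,{\bf K}=(d-3)(u+1)\,{\bf I}(1,u,0)+(d-2)\,{\bf J}(1){\bf J}(u).
\]
Inserting Eq.~(\ref{I}), we obtain
\begin{equation}
{\bf K}=-\frac1\epsilon\int_kDD_u+\frac{u+1}{u-1}\,\ell(u)+(\mbox{terms independent of }u).
\end{equation}
The first term is the infrared pole, which is subtracted.

Let us now reduce the integrands. For any function $\varphi$, we have $\varphi(S)_{21}=w[\varphi(u)-\varphi(v)]$. We also have $\Delta_{11}+\Delta_{22}=D_u+D_v$. The mixing angle enters separately only through
\begin{align*}
\Delta'+\sigma\Delta'\sigma&=D_u'+D_v'+\cos2\beta_Q\,(D'_u-D'_v)\,\sigma,\\
(\Delta\sigma\Delta)_{21}&=w\cos2\beta_Q\,(D_u-D_v)^2 .
\end{align*}
We express all scalar products through $k^2$, $p^2$ and $q^2$, drop scaleless terms, and use the symmetry $k\leftrightarrow p$ in ${\cal V}$. With the notation $\langle X\rangle=\int_{k,p}X/q^2$, this gives
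\begin{align}
{\cal S}/w&=\hat{\cal S}-(u\leftrightarrow v)-\cos^22\beta_Q\,[J(u)-J(v)]\int_kD(D_u-D_v)^2,\nonumber\\
{\cal V}/w&=\hat{\cal V}-(u\leftrightarrow v),\qquad {\cal N}/w=\hat{\cal N}-(u\leftrightarrow v),
\end{align}
where
\begin{align}
\hat{\cal S}={}&\big\langle2DD_uD_u'-4uDD_u^2D_u'-2D_u^2D'-(4D^2-2D)D_uD'\big\rangle\nonumber\\
&+(u-v)\langle D^2D_uD_v'\rangle-t\int_kDD_u(D+D_u),\\
\hat{\cal V}={}&\big\langle4k^2DD_uD'D_u'+2DD_uD_v'\big\rangle-2\Big(\int_kDD_u\Big)^2,\\
\hat{\cal N}={}&3\langle DD_uD'\rangle+2\,{\bf K}.
\end{align}

The required integrals follow from $DD_u=(D-D_u)/(u-1)$ and from derivatives of Eq.~(\ref{I}). We abbreviate $f=f(u)$, $\ell=\ell(u)$ and $h=h(u,v)$. Then
\begin{align}
&\int_kDD_u=1-f,\qquad \int_kDD_u^2=f',\qquad \int_kD^2D_u=\frac{f-1}{u-1},\nonumber\\
&\langle DD_uD_v'\rangle=h-2f+\tfrac52,\qquad \langle D_u^2D'\rangle=\tfrac12-\ell-\ln u,\nonumber\\
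&\langle D^2D_uD_v'\rangle=\frac{\ell(v)-h+2f-2}{u-1},\nonumber\\
&u\langle DD_u^2D_u'\rangle=f^2-f-\tfrac12f\ln u+\frac{u\,\ell}{u-1}+2uf',\nonumber\\
&\langle k^2DD_uD'D_u'\rangle=\frac{u+1}{u-1}\,\ell+f^2-2f+\tfrac52 .
\end{align}
The special values of $h$ that we need are $h(u,1)=-\ell$ and $h(u,u)=\ell+f\ln u$. We also use $uf'=(u-f)/(u-1)$.

Constants cancel under the antisymmetrization in $u$ and $v$. Omitting them, we find
\begin{align}
\hat{\cal S}&=-\frac{2(u+3)}{u-1}\,\ell-\frac{4f^2}u-4f+2\ln u-\frac{t\ln u}{u-1}+\frac{u-v}{u-1}\,[\ell(v)-h+2f-2],\nonumber\\
\hat{\cal V}&=\frac{4(u+1)}{u-1}\,\ell+2f^2-8f+2h,\qquad
\hat{\cal N}=\frac{5-u}{u-1}\,\ell-6f .
\end{align}
The one-loop term is ${\cal B}_1=-w[f(u)-f(v)]$. Equations (\ref{B1}) and (\ref{B2}) then give $f_Q=-\hat{\cal S}-\hat{\cal V}$ and $f_G=\frac12\hat{\cal V}-\hat{\cal N}$, which are Eqs.~(\ref{fQ}) and (\ref{fG}). The term proportional to $\cos^22\beta_Q$ gives Eq.~(\ref{fD}).

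\begin{thebibliography}{99}
\bibitem{GLMR} G.~F.~Giudice, M.~A.~Luty, H.~Murayama and R.~Rattazzi, hep-ph/9810442.
\bibitem{RS} L.~Randall and R.~Sundrum, hep-th/9810155.
\bibitem{PGM} M.~Ibe, T.~Moroi and T.~T.~Yanagida, hep-ph/0610277; M.~Ibe and T.~T.~Yanagida, arXiv:1112.2462.
\bibitem{MSS} N.~Arkani-Hamed, A.~Gupta, D.~E.~Kaplan, N.~Weiner and T.~Zorawski, arXiv:1212.6971.
\bibitem{NW} A.~E.~Nelson and N.~Weiner, hep-ph/0210288; K.~Hsieh and M.~A.~Luty, hep-ph/0604256.
\bibitem{GKZ} A.~Gupta, D.~E.~Kaplan and T.~Zorawski, arXiv:1212.6969.
\bibitem{HIY} K.~Harigaya, M.~Ibe and T.~T.~Yanagida, arXiv:1310.0643.
\bibitem{PT} E.~Poppitz and S.~P.~Trivedi, hep-ph/9703246.
\bibitem{HKM} K.~Harigaya, K.~Kaneta and S.~Matsumoto, arXiv:1403.0715.
\bibitem{EO} J.~L.~Evans and K.~A.~Olive, arXiv:1408.5102.
\bibitem{GGW} T.~Gherghetta, G.~F.~Giudice and J.~D.~Wells, hep-ph/9904378.
\bibitem{GR} G.~F.~Giudice and A.~Romanino, hep-ph/0406088.
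\bibitem{PS} M.~Picariello and A.~Strumia, hep-ph/9802446.
\bibitem{AGLR} N.~Arkani-Hamed, G.~F.~Giudice, M.~A.~Luty and R.~Rattazzi, hep-ph/9803290.
\bibitem{LY} J.~Y.~Lee and Y.~W.~Yoon, arXiv:1112.3904.
\bibitem{MartinF} S.~P.~Martin, hep-ph/0509115.
\bibitem{SE} R.~Sch\"ofbeck and H.~Eberl, arXiv:0711.2731.
\bibitem{DR} I.~Jack, D.~R.~T.~Jones, S.~P.~Martin, M.~T.~Vaughn and Y.~Yamada, hep-ph/9407291.
\bibitem{Marques} D.~Marques, arXiv:0901.1326.
\bibitem{MV} S.~P.~Martin and M.~T.~Vaughn, hep-ph/9311340.
\bibitem{Gold} S.~P.~Martin, arXiv:1406.2355; J.~Elias-Mir\'o, J.~R.~Espinosa and T.~Konstandin, arXiv:1406.2652.
\bibitem{FJJ} C.~Ford, I.~Jack and D.~R.~T.~Jones, Nucl.\ Phys.\ B {\bf387} (1992) 373.
\bibitem{MartinV} S.~P.~Martin, hep-ph/0111209.
\bibitem{DT} A.~I.~Davydychev and J.~B.~Tausk, Nucl.\ Phys.\ B {\bf397} (1993) 123.
\end{thebibliography}
\end{document}
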